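# The local and union page numbers of complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local page number of $K_n$ equals $\lceil n/3\rceil$ for every $n\ge 2$, and that the union page number of $K_n$ equals $\lceil n/3\rceil$ for every sufficiently large $n$. The best previous bounds on the union page number were $n/3-O(1)$ and $4n/9+O(1)$. For all large $n$, this answers a question of Felsner, Merker, Ueckerdt and Valtr.

## 1. Introduction

Place the vertices of $K_n$ on a circle and draw the edges as chords. A subgraph is *plane* if no two of its edges cross. A *decomposition* of a graph is a collection of subgraphs without isolated vertices whose edge sets partition its edge set.

The *local page number* $\mathrm{pn}_\ell(K_n)$ is the least $k$ such that $K_n$ decomposes into plane subgraphs with each vertex in at most $k$ of them. A *union page* is a vertex-disjoint union of plane subgraphs, so edges in different components may cross. The *union page number* $\mathrm{pn}_u(K_n)$ is the least number of union pages into which $K_n$ decomposes. Both parameters are nondecreasing in $n$, and $\mathrm{pn}_\ell(K_n)\le \mathrm{pn}_u(K_n)$.

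### Previous results

The ordinary page number of $K_n$ is $\lceil n/2\rceil$ for $n\ge4$, by Bernhart and Kainen [1]. Merker and Ueckerdt [5] introduced the local and union page numbers, treated several small complete graphs, and asked for better bounds for $K_n$. The best previous bounds are due to Felsner, Merker, Ueckerdt and Valtr [2]:

$$
\frac n3-1<\mathrm{pn}_\ell(K_n)\le \frac n3+4,
\qquad
\frac n3-1<\mathrm{pn}_u(K_n)\le \frac{4n}9+18 .
$$

Their results also give $\mathrm{pn}_\ell(K_n)=n/3$ when $n\equiv15\pmod{18}$. They asked for the union page number of $K_n$, for which even the leading coefficient was unknown.

### New results

**Theorem 1.** For every $n\ge2$, we have $\mathrm{pn}_\ell(K_n)=\lceil n/3\rceil$.

**Theorem 2.** There is an $n_0$ such that $\mathrm{pn}_u(K_n)=\lceil n/3\rceil$ for every $n\ge n_0$.

Theorem 2 cannot hold for all $n\ge 2$, since $\mathrm{pn}_u(K_5)=3$ by [5]. We do not give an explicit value of $n_0$.

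Section 2 proves the lower bound for both theorems, and Section 3 completes the proof of Theorem 1 by an explicit construction. Section 4 reformulates the union problem so that solutions can be combined along the blocks of a design. This already gives $\mathrm{pn}_u(K_n)=n/3+O(1)$. Sections 5 and 6 remove the additive constant.

### Tools

We use two external results. One is Dirichlet's theorem that, for each positive integer $M$, there are infinitely many primes congruent to $1$ modulo $M$. The other concerns pairwise balanced designs. A $\mathrm{PBD}(v,K)$ is a family of subsets of a $v$-element set, called *blocks*, such that all block sizes lie in $K$ and every two elements lie in exactly one block.

**Wilson's theorem [8].** Let $K$ be a nonempty set of integers, each at least $2$, and put
$$\alpha(K)=\gcd\{k-1:k\in K\},\qquad \beta(K)=\gcd\{k(k-1):k\in K\}.$$
A $\mathrm{PBD}(v,K)$ exists for every sufficiently large $v$ with $\alpha(K)\mid v-1$ and $\beta(K)\mid v(v-1)$.

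In particular, if $\alpha(K)=1$ and $\beta(K)=2$, such a design exists for every sufficiently large $v$.

We also adapt several ideas from design theory, and prove the versions we need. The structures in Section 4 are analogous to frames (see Stinson [6]). Encoding resolution classes by extra vertices is standard (see, for example, Keevash [4]). Passing from an integral solution to a multiple cover goes back to Graver and Jurkat [3] and Wilson [7]. Lemma 11 is a graph version of a vector space construction of Wilson [8].

## 2. The lower bound

Identify the vertices, in clockwise order, with $\mathbb Z_n$. The *length* $\ell(e)\le n/2$ of an edge $e$ is the cyclic distance between its ends. As in [2], we distinguish hull edges from inner edges of a plane subgraph. We combine the two estimates in a single weight function.

**Lemma 3.** For $n\ge2$, we have $\mathrm{pn}_\ell(K_n)\ge\lceil n/3\rceil$.

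*Proof.* The cases $n=2,3$ are trivial. By monotonicity, it suffices to prove $\mathrm{pn}_\ell(K_n)>m$ for $n=3m+1$ with $m\ge1$.

Give each edge the weight $\omega(e)=\min\{1,3\ell(e)/n\}$. We claim that a plane subgraph on $p\ge2$ vertices has weight at most $p$. This is clear for $p=2$. For $p\ge3$, consider the convex hull of its vertices. The sides of the hull have total length at most $n$, and hence total weight at most $3$. The subgraph contains at most $p-3$ diagonals of the hull, each of weight at most $1$. This proves the claim.

Suppose that $K_n$ is decomposed into plane subgraphs with each vertex in at most $k$ of them. The claim gives $kn\ge\sum_e\omega(e)$. There are $n$ edges of each length $1,\dots,m$, and all other edges have weight $1$. Therefore
$$
k\ \ge\ \frac{n-1}2-m+\frac{3m(m+1)}{2n}
=\frac m2+\frac m2\cdot\frac{3m+3}{3m+1}>m. \qquad\blacksquare
$$

## 3. The local page number

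### Notation

Let $X$ be a finite linearly ordered set, whose elements we call *points*. Put
$$V(X)=\{x_i:x\in X,\ i\in\mathbb Z_3\}.$$
We say that the vertex $x_i$ lies *over* the point $x$. Place $V(X)$ clockwise on a circle: first the vertices $x_0$ in the order of $X$, then the vertices $x_1$ in that order, and then the vertices $x_2$ in that order.

Let $G(X)$ be the graph on $V(X)$ with all edges $x_iy_j$ for which $x\ne y$. It is the complete graph with the triangles $x_0x_1x_2$ removed.

For $Y\subseteq X$, the cyclic order on $V(Y)$ is the one inherited from $V(X)$. Thus any construction on $[k]=\{1,\dots,k\}$ can be transferred to any $k$-element subset of $X$ by the order-preserving bijection, and plane subgraphs remain plane.

For $X=[m]$, we identify $x_i$ with $x+im\in\mathbb Z_{3m}$. Points then correspond to residues modulo $m$, and $G([m])$ consists of the edges whose length is not $m$.

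### Gluing triangles

An *arc* $u\to v$ is an ordered pair of distinct vertices of $\mathbb Z_{3m}$. Its *span* is the representative of $v-u$ in $\{1,\dots,3m-1\}$. The *directed triangle* $(u,v,w)$ consists of the arcs $u\to v$, $v\to w$ and $w\to u$.

**Lemma 4.** Let $S$ be either $[2m-1]$ or $[2m-1]\setminus\{m\}$. Suppose that the arcs with span in $S$ are partitioned into directed triangles.

1. If $S=[2m-1]$, then $K_{3m}$ decomposes into plane subgraphs with each vertex in exactly $m$ of them.
2. If $S=[2m-1]\setminus\{m\}$, then $G([m])$ decomposes into plane subgraphs with each vertex in exactly $m-1$ of them.

*Proof.* In each triangle of the partition, the spans sum to a positive multiple of $3m$ that is less than $6m$. The sum is therefore $3m$, so the triangle is oriented clockwise.

Call an arc with span in $S$ *short* if its span is at most $m$, and *long* otherwise. The reverse of a long arc is long. The reverse of a short arc has span outside $S$. Call two triangles *adjacent* if one contains the reverse of an arc of the other.

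We claim that the triangles in each connected component of this adjacency relation triangulate a convex polygon. Start with one triangle. Suppose that we have built a triangulated convex polygon whose clockwise sides are arcs of its triangles, and that one of these sides, $u\to v$, is long. The triangle containing $v\to u$ has the form $(v,u,w)$. It is clockwise, so $w$ lies strictly inside the clockwise interval from $u$ to $v$, where the polygon has no vertex. Adding this triangle gives a larger triangulated convex polygon, with new clockwise sides $u\to w$ and $w\to v$.

The process ends when all clockwise sides are short. The polygon then contains every triangle adjacent to one of its triangles, so it comprises the whole component. This proves the claim.

Viewed as undirected graphs, these triangulated polygons decompose $K_{3m}$ in case 1 and $G([m])$ in case 2. Every short arc is a clockwise side of exactly one polygon. Every polygon containing a vertex $v$ has exactly one clockwise side leaving $v$. Hence the number of polygons containing $v$ is the number of short arcs leaving $v$, which is $m$ in case 1 and $m-1$ in case 2. $\blacksquare$

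**Proof of Theorem 1.** By Lemma 3 and monotonicity, it suffices to show that $\mathrm{pn}_\ell(K_{3m})\le m$ for all $m\ge1$.

The arcs with span in $[2m-1]$ are of three types, where $x,y\in[m]$ and $i\in\mathbb Z_3$:

- (a) $x_i\to y_i$ with $x<y$;
- (b) $x_i\to y_{i+1}$ with $x,y$ arbitrary;
- (c) $x_i\to y_{i+2}$ with $x>y$.

Take the following two families of directed triangles:
$$
\begin{aligned}
&\bigl(x_i,\ (x+z)_i,\ z_{i+2}\bigr) && \text{for } x,z\in[m],\ x+z\le m,\ i\in\mathbb Z_3;\\
&\bigl(x_0,\ y_1,\ z_2\bigr) && \text{for } x,y,z\in[m],\ x+y+z=2m+1 .
\end{aligned}
$$

The first family covers every arc of type (a) or (c) exactly once. Among the arcs of type (b), it covers exactly those whose two points sum to at most $m$, each once.

The second family uses only arcs of type (b). For $x,y\in[m]$, we have $2m+1-x-y\in[m]$ if and only if $x+y\ge m+1$. So the second family covers exactly the remaining arcs of type (b), each once. Now apply Lemma 4(1). $\blacksquare$

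## 4. Union pages from cones

Define a graph $\Gamma(X)$ by adding to $G(X)$, for each $c\in X$, a new vertex $c_*$ adjacent to all $x_i\in V(X)$ with $x\ne c$. The new vertices are not placed on the circle. They serve as names for union pages.

A *cone* is a subgraph of $\Gamma(X)$ consisting of a plane subgraph $P$ of $G(X)$, called its *base*, and an *apex* $c_*$ joined to every vertex of $P$. In particular, $P$ has no vertex over $c$.

Call $m$ *good* if $\Gamma([m])$ decomposes into cones.

**Lemma 5.** If $m$ is good, then $\mathrm{pn}_u(K_{3m})\le m$.

*Proof.* Fix a decomposition into cones. The cones with apex $c_*$ are edge-disjoint, so their bases are vertex-disjoint. These bases also avoid $c_0,c_1,c_2$. Together with the triangle $c_0c_1c_2$, they therefore form a union page. The $m$ union pages obtained in this way decompose $K_{3m}$. $\blacksquare$

**Lemma 6.** If a $\mathrm{PBD}(m,K)$ exists and every member of $K$ is good, then $m$ is good.

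*Proof.* Each edge of $\Gamma([m])$ involves exactly two distinct points. Hence the graphs $\Gamma(Y)$, where $Y$ ranges over the blocks, decompose $\Gamma([m])$. Transfer a cone decomposition of $\Gamma([\,|Y|\,])$ to each block $Y$. $\blacksquare$

**Lemma 7.** The number $7$ is good.

*Proof.* In $\mathbb Z_{21}$, let $Q$ be the convex hexagon with vertices
$$0,\ 1,\ 6,\ 9,\ 11,\ 17,$$
triangulated by the noncrossing diagonals $\{1,9\}$, $\{0,9\}$ and $\{0,11\}$. Its sides have lengths $1,5,3,2,6,4$, and its diagonals have lengths $8,9,10$. Each length other than $7$ occurs exactly once. Hence the translates $Q+t$, for $t\in\mathbb Z_{21}$, decompose $G([7])$.

Modulo $7$, the vertices of $Q$ are $0,1,6,2,4,3$. Thus $Q+t$ has exactly one vertex over each point other than $5+t \pmod 7$, and none over that point. Take the cone with base $Q+t$ and apex $(5+t)_*$.

Consider an edge $c_*v$, where $v\not\equiv c\pmod 7$. It lies in the cone indexed by $t$ if and only if $v-t$ is a vertex of $Q$ congruent to $v-c+5$ modulo $7$. There is exactly one such vertex of $Q$, and hence exactly one such $t$. The $21$ cones therefore decompose $\Gamma([7])$. $\blacksquare$

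Wilson's theorem with $K=\{7\}$ and Lemmas 6 and 7 give the following.

**Corollary 8.** Every sufficiently large $m\equiv1\pmod{42}$ is good.

By monotonicity and Lemmas 3 and 5, this already shows that $\mathrm{pn}_u(K_n)=n/3+O(1)$. Using the lines of an affine space over $\mathbb F_7$ as blocks also gives explicit optimal decompositions for $n=3\cdot7^d$, for every $d\ge1$.

To obtain the exact value for all large $n$, we will find a good number congruent to $2$ modulo $42$.

## 5. A multiple cover by cones

A *balanced decomposition of order $k$* is a decomposition of $G([k])$ into plane subgraphs with each vertex in exactly $k-1$ of them.

**Lemma 9.** Balanced decompositions of orders $4$, $7$ and $8$ exist. The one of order $8$ can be chosen to have a member with exactly five vertices.

*Proof.* For order $7$, take the translates of the hexagon $Q$ from Lemma 7. Each vertex lies in six of them.

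For order $4$, take all translates in $\mathbb Z_{12}$ of the directed triangles $(0,1,6)$ and $(0,2,5)$. Their spans are $1,5,6$ and $2,3,7$, so Lemma 4(2) applies.

For order $8$, take the following fourteen directed triangles in $\mathbb Z_{24}$, together with all their translates by multiples of $3$. The table lists the spans of the three arcs $u\to v$ of each triangle, sorted by the residue of $u$ modulo $3$.

| Triangle | $u\equiv0$ | $u\equiv1$ | $u\equiv2$ |
|---|---|---|---|
| $(0,1,12)$ | 1, 12 | 11 | |
| $(0,3,9)$ | 3, 6, 15 | | |
| $(0,4,10)$ | 4 | 6, 14 | |
| $(0,7,22)$ | 7 | 15, 2 | |
| $(0,10,15)$ | 10, 9 | 5 | |
| $(0,13,14)$ | 13 | 1 | 10 |
| $(1,5,11)$ | | 4 | 6, 14 |
| $(1,8,13)$ | | 7, 12 | 5 |
| $(1,11,22)$ | | 10, 3 | 11 |
| $(1,14,16)$ | | 13, 9 | 2 |
| $(2,3,14)$ | 11 | | 1, 12 |
| $(2,6,11)$ | 5 | | 4, 15 |
| $(2,9,23)$ | 14 | | 7, 3 |
| $(2,15,17)$ | 2 | | 13, 9 |

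Each of the last three columns contains every element of $[15]\setminus\{8\}$ exactly once. The translates therefore partition the arcs with these spans, and Lemma 4(2) applies.

The three triangles
$$(0,3,9),\qquad (0,10,15)+9=(9,19,0),\qquad (0,4,10)+9=(9,13,19)$$
glue to the pentagon with vertices $0,3,9,13,19$. Its clockwise sides have spans $3,6,4,6,5$, so all are short. This triangulated pentagon is thus a member of the decomposition produced by Lemma 4. $\blacksquare$

**Lemma 10.** For every sufficiently large $b$ there is a positive integer $M$ with the following property. For every sufficiently large $\lambda\equiv1\pmod M$, some multiset of cones covers every edge of $\Gamma([b])$ exactly $\lambda$ times.

*Proof.* We have $\alpha(\{4,7,8\})=\gcd(3,6,7)=1$ and $\beta(\{4,7,8\})=\gcd(12,42,56)=2$. By Wilson's theorem we may assume that a $\mathrm{PBD}(b,\{4,7,8\})$ exists. We also assume $b\ge10$.

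Put $X=[b]$ and $\Gamma=\Gamma(X)$. Identify each subgraph of $\Gamma$ with its edge indicator vector in $\mathbb Z^{E(\Gamma)}$. For distinct $c,x\in X$, let $e(c,x)$ be the sum of the three edges $c_*x_0$, $c_*x_1$ and $c_*x_2$. Then
$$
\Gamma=G(X)+\sum_{x\in X}\ \sum_{c\ne x}e(c,x). \tag{1}
$$

Call a cone *usable* if it belongs to some multiset of cones whose sum is a positive multiple of $\Gamma$. Let $\Lambda$ be the subgroup of $\mathbb Z^{E(\Gamma)}$ generated by the usable cones. The first three steps show that $\Gamma\in\Lambda$.

**Step 1: a supply of usable cones.** Let $\mathcal D$ be any balanced decomposition of order $k\in\{4,7,8\}$. For a $k$-element set $Y\subseteq X$ and a point $c\in X\setminus Y$, transfer $\mathcal D$ to $Y$ and take the cone with apex $c_*$ over each of its members. These cones sum to
$$
g(Y,c)=G(Y)+(k-1)\sum_{x\in Y}e(c,x).
$$

Now sum over all such pairs $(Y,c)$. Each edge of $G(X)$ is counted $(b-k)\binom{b-2}{k-2}$ times. Each edge $c_*x_i$ is counted $(k-1)\binom{b-2}{k-1}$ times. These two numbers are equal and positive. Hence all the cones just described are usable. In particular, $g(Y,c)\in\Lambda$.

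**Step 2: changing the apex.** We show that
$$
e(c,x)\equiv e(c',x)\pmod\Lambda\qquad\text{for all distinct } c,c',x\in X. \tag{2}
$$
Fix $c$ and $c'$. Put $Z=X\setminus\{c,c'\}$, so that $|Z|\ge8$. For $x\in Z$, let $\Delta_x=e(c,x)-e(c',x)$.

Let $P$ be a member of one of the balanced decompositions of Lemma 9, transferred to a subset of $Z$. The rotation $\rho:x_i\mapsto x_{i+1}$ preserves the cyclic order, so it maps balanced decompositions to balanced decompositions. By Step 1, the six cones with base $P$, $\rho P$ or $\rho^2P$ and apex $c_*$ or $c'_*$ are usable. Add the three with apex $c_*$ and subtract the three with apex $c'_*$. The bases cancel, and we obtain
$$
\sum_{x_i\in V(P)}\Delta_x\in\Lambda. \tag{3}
$$
This sum has one term for each vertex of $P$, even if several vertices lie over the same point.

Given distinct $y,y'\in Z$, choose a $7$-element set $Y\subseteq Z$ containing both. Among the translates of $Q$ transferred to $Y$, there is one whose six vertices lie over the six points of $Y\setminus\{y\}$. There is another whose vertices lie over the points of $Y\setminus\{y'\}$. Subtracting the two instances of (3) gives $\Delta_y-\Delta_{y'}\in\Lambda$.

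Thus all $\Delta_x$ have the same image $\delta$ in $\mathbb Z^{E(\Gamma)}/\Lambda$. Applying (3) to a hexagon gives $6\delta=0$. Applying it to the pentagon of Lemma 9 gives $5\delta=0$. Hence $\delta=0$, which proves (2).

**Step 3: an integral solution.** Let $\mathcal B$ be the set of blocks of a $\mathrm{PBD}(b,\{4,7,8\})$ on $X$. For each $Y\in\mathcal B$, choose a point $c_Y\in X\setminus Y$. By Step 1, the group $\Lambda$ contains
$$
\sum_{Y\in\mathcal B}g(Y,c_Y)
=G(X)+\sum_{x\in X}\ \sum_{Y\in\mathcal B:\,x\in Y}(|Y|-1)\,e(c_Y,x). \tag{4}
$$
For each $x$, we have $\sum_{Y\in\mathcal B:\,x\in Y}(|Y|-1)=b-1$. So, for each $x$, both (1) and (4) contain exactly $b-1$ terms of the form $e(\cdot,x)$, counted with multiplicity. By (2), the two vectors are congruent modulo $\Lambda$. Therefore $\Gamma\in\Lambda$.

**Step 4: making the coefficients nonnegative.** Write $\Gamma=\sum_C z_C\,C$ with $z_C\in\mathbb Z$, where $C$ ranges over the finitely many usable cones. For each usable cone, choose a multiset witnessing its usability, and add up all these multisets. Every cone in a witness is itself usable, so we obtain
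$$M\,\Gamma=\sum_C u_C\,C$$
with a positive integer $M$ and integers $u_C\ge1$. Consequently,
$$
(1+tM)\,\Gamma=\sum_C(z_C+t\,u_C)\,C .
$$
All coefficients on the right are nonnegative for every sufficiently large integer $t$. $\blacksquare$

## 6. Removing the multiplicity

For a graph $H$ and a finite set $F$, the *blow-up* $H[F]$ has vertex set $V(H)\times F$, with $(u,\xi)$ adjacent to $(v,\eta)$ whenever $uv\in E(H)$. A *lift* of a subgraph $B\subseteq H$ is its image under a map $v\mapsto(v,\varphi(v))$, where $\varphi:V(B)\to F$ is arbitrary.

**Lemma 11.** Let $q$ be a prime. Let $B_1,\dots,B_N$ be subgraphs of a graph $H$, not necessarily distinct, that cover every edge of $H$ exactly $q$ times. For every sufficiently large $d$, the graph $H[\mathbb F_{q^d}]$ decomposes into lifts of the graphs $B_s$.

*Proof.* Let $V(H)=[h]$, take $d$ with $q^d>hq^h$, and put $F=\mathbb F_{q^d}$.

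We first choose distinct $t_1,\dots,t_h\in F$ such that, for each $v$, the elements $(t_v-t_u)^{-1}$ with $u<v$ are linearly independent over $\mathbb F_q$. Suppose that $t_1,\dots,t_{v-1}$ have been chosen. For each nonzero vector $(\gamma_u)_{u<v}$ over $\mathbb F_q$, consider the polynomial
$$
\sum_{u<v}\gamma_u\prod_{u'<v,\ u'\ne u}(T-t_{u'}).
$$
It has degree less than $h$. It is nonzero, as one sees by evaluating it at some $t_u$ with $\gamma_u\ne0$. We take $t_v$ to avoid $t_1,\dots,t_{v-1}$ and the roots of all these polynomials. Fewer than $hq^h$ values are excluded, so this is possible, and it gives the required independence.

Fix a nonzero $\mathbb F_q$-linear map $\tau:F\to\mathbb F_q$. For $u<v$, define
$$
f_{uv}(\xi)=\tau\!\left(\frac{\xi}{t_v-t_u}\right).
$$
For fixed $v$, the functionals $f_{uv}$ with $u<v$ are linearly independent. Indeed, a nontrivial linear combination of them has the form $\xi\mapsto\tau(\theta\xi)$ with $\theta\ne0$. They can therefore be made to take any prescribed values simultaneously.

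For each edge $uv$ of $H$, label the $q$ indices $s$ with $uv\in E(B_s)$ bijectively by elements $r(s,uv)\in\mathbb F_q$. For each $s$, choose $a_{s,1},\dots,a_{s,h}\in F$ successively so that
$$
f_{uv}(a_{s,v}-a_{s,u})=r(s,uv)\qquad\text{for all } uv\in E(B_s) \text{ with } u<v .
$$
The linear independence just proved guarantees that each $a_{s,v}$ can be chosen.

For every $s\in[N]$, $y\in\ker\tau$ and $z\in F$, take the lift of $B_s$ given by
$$\varphi(v)=a_{s,v}+t_vy+z.$$

Consider an edge of $H[F]$ joining $(u,\xi)$ and $(v,\eta)$, where $u<v$. It belongs to the lift indexed by $(s,y,z)$ if and only if $uv\in E(B_s)$ and
$$
y=\frac{\eta-\xi-(a_{s,v}-a_{s,u})}{t_v-t_u},
\qquad z=\xi-a_{s,u}-t_uy .
$$
This value of $y$ lies in $\ker\tau$ if and only if $f_{uv}(\eta-\xi)=r(s,uv)$. Exactly one index $s$ with $uv\in E(B_s)$ satisfies this condition, and it determines $y$ and $z$. Hence every edge lies in exactly one of the lifts. $\blacksquare$

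**Lemma 12.** There is a good number $m_0\equiv2\pmod{42}$.

*Proof.* Choose $b\equiv2\pmod{42}$ large enough for Lemma 10, let $M$ be the integer it provides, and put $X=[b]$. By Dirichlet's theorem and Lemma 10, there are a prime $q\equiv1\pmod{42M}$ and a multiset of cones covering every edge of $\Gamma(X)$ exactly $q$ times.

Every power of $q$ is congruent to $1$ modulo $42$. By Corollary 8, we can therefore choose $d$ so large that $q^d$ is good and Lemma 11 applies to this cover.

Give $F=\mathbb F_{q^d}$ any linear order. Order $X'=X\times F$ lexicographically, comparing the $X$-coordinates first. For $i\in\mathbb Z_3\cup\{*\}$, identify the vertex $(x,\xi)_i$ of $\Gamma(X')$ with the vertex $(x_i,\xi)$ of $\Gamma(X)[F]$. We split the edges of $\Gamma(X')$ into two classes.

The edges whose two points have the same $X$-coordinate form the graphs $\Gamma(\{x\}\times F)$ for $x\in X$. Each of these decomposes into cones, because $q^d$ is good.

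The edges whose two points have different $X$-coordinates form exactly the blow-up $\Gamma(X)[F]$. By Lemma 11, this graph decomposes into lifts of cones of $\Gamma(X)$. The sets $\{x_i\}\times F$, for $x_i\in V(X)$, are intervals of the cyclic order on $V(X')$, and they occur in the same cyclic order as the vertices $x_i$. So a lift of a plane subgraph is plane, and a lift of a cone is a cone.

Thus $\Gamma(X')$ decomposes into cones. The number $m_0=bq^d$ is good, and $m_0\equiv2\pmod{42}$. $\blacksquare$

**Proof of Theorem 2.** Let $K=\{7,m_0\}$, with $m_0$ as in Lemma 12. Both members of $K$ are good. Since $m_0\equiv2\pmod{42}$,
$$
\alpha(K)=\gcd(6,m_0-1)=1,\qquad \beta(K)=\gcd\bigl(42,m_0(m_0-1)\bigr)=2 .
$$
By Wilson's theorem and Lemma 6, every sufficiently large $m$ is good.

For sufficiently large $n$, put $m=\lceil n/3\rceil$. Lemmas 3 and 5 give
$$
m\le \mathrm{pn}_\ell(K_n)\le \mathrm{pn}_u(K_n)\le \mathrm{pn}_u(K_{3m})\le m. \qquad\blacksquare
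$$
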